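\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Multidimensional Veselova Systems beyond the Special Inertia Tensor:
Reducing Multipliers, Quadratic Integrals and Motion on Invariant Tori
\footnote{AMS Subject Classification 37J60, 37J35, 37J40, 70E40}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Veselova LR systems on $SO(n)$ reduced to the Stiefel varieties $V(r,n)$, and
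find, for all $n$ and $r$, the inertia tensors that admit a Chaplygin reducing multiplier.
For $r=1$ they give only the systems integrated by Fedorov and Jovanovi\'c. For
$2\le r\le n-2$ they are scalar.

The invariant tori of the case $r=1$ exist far beyond this class. For every Manakov inertia
tensor, in particular for every rigid body whose mass tensor has simple eigenvalues, we give
$n-1$ independent quadratic integrals. The reduced phase space is foliated almost everywhere
by $(n-1)$-dimensional tori.

The linearizability of the flow does not extend. For every such rigid body with $n\ge4$, some
of the tori carry trajectories with different asymptotic directions, so no change of time
makes the motion on them quasi-periodic.
\end{abstract}

\tableofcontents

\section{Introduction}
The Veselova problem describes a rigid body whose angular velocity stays orthogonal to an axis
fixed in space. It has an invariant measure and two integrals, and it is solvable by
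quadratures \cite{VV}. Its $n$-dimensional versions were introduced by Fedorov and Kozlov
\cite{FK}. They are labelled by a rank $r$, and Fedorov and Jovanovi\'c \cite{FJ} reduced them
to the Stiefel varieties $V(r,n)$.

The main result of \cite{FJ} (Theorem 6.2 there) concerns $r=1$ and the \emph{special} inertia
tensor $\I(x\wedge y)=Ax\wedge Ay$. A Chaplygin multiplier turns the reduced system into a
geodesic flow on $S^{n-1}$. This flow has $n-1$ quadratic integrals, and its motion on the
invariant tori is linearized by Abel--Jacobi quadratures. The paper ends by asking which other
inertia tensors have these properties, and whether a multiplier exists for $r>1$.

Other proofs and geometric explanations of this theorem were given in \cite{FJ2, GJ, GM}. In
particular, Garc\'ia-Naranjo and Marrero \cite{GM} characterized the Hamiltonization of a
Chaplygin system by a condition on its gyroscopic tensor, and checked it for the special
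inertia tensor.

The inertia tensor of an actual rigid body is $\I\omega=J\omega+\omega J$, where $J$ is the mass
tensor. Fass\`o, Garc\'ia-Naranjo and Montaldi \cite{FGM} observed that for $n\ge4$ it is
special only if the body is axisymmetric. They proved that the motion is quasi-periodic
whenever $J$ has two distinct eigenvalues; see \cite{GJ2} for a related rolling problem. For a
general $J$ they work with two integrals, the energy and the square of the momentum. To our
knowledge no further integral has been known for a body without symmetry.

\paragraph{Contents of the paper.}
Section 2 recalls the reduced equations and a classical pencil of Killing tensors on the sphere.

In Section 3 we answer both questions of \cite{FJ} about multipliers, for an arbitrary inertia
tensor and every rank (Theorem \ref{class}).

Section 4 extends the integrals and the tori of \cite{FJ} from the special tensors to all
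Manakov tensors, which include the rigid bodies without symmetry (Theorem \ref{main}). No
Hamiltonian form is used, and by Section 3 a multiplier generally does not exist.

One would then like to have the rest of the theorem of \cite{FJ} as well, namely quasi-periodic
motion after a change of time. In Section 5 we prove that this is false for \emph{every} rigid
body with simple eigenvalues of $J$, in every dimension $n\ge4$ (Theorem \ref{nonlin}).
Nonholonomic systems with non-linearizable flows on two-dimensional tori are known \cite{BBM},
but they lack an invariant measure. Here the measure exists, and the effect comes from the
higher dimension of the tori.

\section{Veselova systems on $SO(n)$ and their reductions}
Let $E_1,\dots,E_n$ be the standard basis of $\R^n$, $n\ge3$. We write
$x\wedge y=x\otimes y-y\otimes x$ and $\langle X,Y\rangle=-\frac12\tr XY$. An inertia tensor is
a symmetric positive definite operator $\I$ on $so(n)$. For a motion $g(t)\in SO(n)$ put
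$\omega=g^{-1}\dot g$ and $e_i=g^{-1}E_i$. For $1\le r\le n-2$ let
$$
W=\mbox{span}\,(e_{r+1},\dots,e_n),\qquad \mathcal H=\wedge^2W,\qquad \mathcal D_r=\mathcal H^\perp .
$$
The Veselova system of rank $r$ has the Lagrangian $L=\frac12\langle\I\omega,\omega\rangle$ and
the constraint $\omega\in\mathcal D_r$. It descends to $V(r,n)=\{q=(e_1,\dots,e_r)\}$, whose
tangent spaces we identify with $\mathcal D_r$. By \cite[Proposition 2.1]{FJ}, the reduced
equations are
\begin{equation}\label{red}
\Big(\frac{\partial L}{\partial q}-\frac d{dt}\frac{\partial L}{\partial\dot q},\xi\Big)
=\langle\I\omega,\pr_{\mathcal H}[\omega,\xi]\rangle\qquad\mbox{for all }\xi\in\mathcal D_r .
\end{equation}

\paragraph{Rank 1.} Here $q=e_1\in S^{n-1}$ and $\omega=q\wedge v$, where $v=\dot q$. Define a
positive definite operator $K$ on $T_qS^{n-1}=q^\perp$ by
$$
(Kv,w)=\langle\I(q\wedge v),q\wedge w\rangle ,
$$
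and let $\nabla$ be the Levi-Civita connection of the round sphere. For a tangent vector $\xi$,
the right side of (\ref{red}) is
\begin{equation}\label{gyro}
\langle\I(q\wedge v),\xi\wedge v\rangle=\tfrac12((\nabla_\xi K)v,v).
\end{equation}
So (\ref{red}) says that the momentum is parallel along the trajectory (cf.
\cite[Theorem 5.4]{FJ}):
\begin{equation}\label{par}
\nabla_{\dot q}\,p=0,\qquad p=K\dot q .
\end{equation}
In particular, the reduced system depends on $\I$ only through $K$.

\paragraph{A pencil of Killing tensors.} The following construction is classical
\cite{Mo2, MT, Be}. Let $B=\diag(b_1,\dots,b_n)$, let $\Pi$ be the orthogonal projection onto
$q^\perp$, and put
\begin{gather*}
\Lambda=\Pi B|_{q^\perp},\qquad \beta=\Pi Bq,\qquad \Phi(z)=\det(z-B),\\
U(z)=\det(z-\Lambda),\qquad K_z=\adj(z-\Lambda)=U(z)(z-\Lambda)^{-1}.
\end{gather*}
Differentiation gives
\begin{equation}\label{dLambda}
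\nabla_v\Lambda=-(v\otimes\beta+\beta\otimes v).
\end{equation}
With $Z=(z-B)^{-1}$, the Schur complement formulas read $U=\Phi\cdot(Zq,q)$ and
$(z-\Lambda)^{-1}=Z-Zq\otimes Zq/(Zq,q)$. Hence
\begin{equation}\label{Kz}
(K_zv,w)=\sum_{i<j}\frac{\Phi(z)}{(z-b_i)(z-b_j)}\,(q\wedge v)_{ij}(q\wedge w)_{ij}.
\end{equation}

If $b_1<\dots<b_n$, the eigenvalues $\lambda_i\in[b_i,b_{i+1}]$ of $\Lambda$ are the spheroconic
coordinates. Where they are distinct, let $f_i$ be unit eigenvectors, $\beta_i=(\beta,f_i)$ and
$v_i=(v,f_i)$. The formula for $U$, the identity
$\Phi/U=z-(Bq,q)-\sum\beta_i^2/(z-\lambda_i)$ and (\ref{dLambda}) give, respectively,
\begin{equation}\label{sph}
q_j^2=\frac{U(b_j)}{\Phi'(b_j)},\qquad \beta_i^2=-\frac{\Phi(\lambda_i)}{U'(\lambda_i)},\qquad
d\lambda_i(v)=-2\beta_iv_i .
\end{equation}

\section{Reducing multipliers on Stiefel varieties}
A positive function $\mathcal N=e^{\phi(q)}$ is a \emph{reducing multiplier} if, in the time
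$d\tau=\mathcal N dt$, equations (\ref{red}) become the geodesic equations of the Lagrangian
$\mathcal N^2L$. In the time $t$ these geodesic equations read
$\partial L/\partial q-\dot p=\dot\phi\,p-2L\,d\phi$, where $p=\partial L/\partial\dot q$. So
$\mathcal N$ is a multiplier if and only if
\begin{equation}\label{mult}
\langle\I\omega,\pr_{\mathcal H}[\omega,\xi]\rangle
=d\phi(\omega)\langle\I\omega,\xi\rangle-d\phi(\xi)\langle\I\omega,\omega\rangle
\qquad\mbox{for all }\omega,\xi\in\mathcal D_r
\end{equation}
(cf. \cite[Section 3]{FJ} and \cite{GM}).

\begin{thm}\label{class}
Let $\I$ be an arbitrary inertia tensor.
\begin{description}
\item{1).} For $r=1$ a multiplier exists if and only if there is a positive definite symmetric
matrix $A$ such that
\begin{equation}\label{special}
\langle\I(x\wedge y),x\wedge y\rangle=\langle Ax\wedge Ay,x\wedge y\rangle
\qquad\mbox{for all }x,y\in\R^n .
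\end{equation}
The reduced system then coincides with that of a special tensor.
\item{2).} For $2\le r\le n-2$ a multiplier exists if and only if $\I$ is scalar.
\end{description}
In both cases the condition is necessary even for a multiplier on a small open set.
\end{thm}

\begin{cor}\label{body}
For $r=1$, $n\ge4$ and $\I\omega=J\omega+\omega J$, a multiplier exists if and only if at least
$n-1$ eigenvalues of $J$ coincide.
\end{cor}

Indeed, suppose (\ref{special}) holds, and compare the two expressions for $K$ at the
eigenvectors of $A$. This shows that $J$ is diagonal in that basis and that $J_i+J_j=A_iA_j$
for $i\ne j$. Hence $(J_i-J_l)(J_j-J_k)=0$ for all distinct $i,j,k,l$, which is the stated
condition. Conversely, under this condition the equations $J_i+J_j=A_iA_j$ are solvable, as
noted in \cite{FGM}.

The proof of item 1) reduces (\ref{mult}) to the equation of metrics projectively equivalent to
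the round one. Its solution is Beltrami's theorem, and we include the short computation.
\medskip

\noindent{\it Proof of Theorem} \ref{class}. 1). Sufficiency is \cite[Theorem 6.2]{FJ}. Suppose
that (\ref{mult}) holds on a connected open set. By (\ref{gyro}), the operator
$\bar K=e^{2\phi}K$ satisfies $((\nabla_\xi\bar K)v,v)=2\,d\phi(v)(\bar K\xi,v)$. Write
$x\odot y=x\otimes y+y\otimes x$. Then $S=\bar K^{-1}$ satisfies
\begin{equation}\label{sinj}
\nabla_\xi S=-\beta\odot\xi,\qquad\mbox{where now }\beta=S\grad\phi .
\end{equation}
The Ricci identity $\nabla^2_{\eta,\xi}S-\nabla^2_{\xi,\eta}S=[\eta\wedge\xi,S]$ becomes
$$
(\nabla_\eta\beta-S\eta)\odot\xi=(\nabla_\xi\beta-S\xi)\odot\eta .
$$
Since the sphere has dimension at least 2, this forces $\nabla_\xi\beta=S\xi-\rho\,\xi$ for some
function $\rho$. The Ricci identity for $\beta$ now gives $d\rho(\xi)=2(\beta,\xi)$. These three
equations say that the matrix
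$$
B=S+\beta\odot q+\rho\,q\otimes q
$$
is constant. Thus $S=\Pi B|_{q^\perp}$, and we may take $B$ diagonal.

By (\ref{sinj}), $d\ln\det S=-2\,d\phi$. So $K=e^{-2\phi}S^{-1}=C\adj S$ with a constant $C>0$,
and (\ref{Kz}) at $z=0$ yields
$$
(Kv,v)=C\sum_{i<j}\Big(\prod_{l\ne i,j}b_l\Big)(q\wedge v)_{ij}^2 .
$$
By analyticity this holds on the whole sphere. All the products are therefore positive, so the
$b_l$ are nonzero and of one sign. They are positive because $S$ is. Hence (\ref{special})
holds with $A=(C\det B)^{1/2}B^{-1}$.

2). For scalar $\I$ the left side of (\ref{mult}) vanishes, and $\mathcal N=1$ is a multiplier.
Conversely, assume (\ref{mult}) and take $\xi=e_1\wedge e_2$. Then
$\pr_{\mathcal H}[\omega,\xi]=0$, so
$$
d\phi(\omega)\langle\I\omega,\xi\rangle=d\phi(\xi)\langle\I\omega,\omega\rangle
\qquad\mbox{for all }\omega\in\mathcal D_r .
$$
Choosing $\omega\ne0$ in the kernel of $d\phi$ gives $d\phi(\xi)=0$. The product of linear forms
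on the left then vanishes identically, and so $d\phi=0$.

Write $\omega=\omega_0+\sum_{i\le r}e_i\wedge x_i$ with $\omega_0\in\wedge^2W^\perp$ and
$x_i\in W$, and put $Y(\omega)=\pr_{\mathcal H}\I\omega$. For $\xi=e_j\wedge y$ with $j\le r$
and $y\in W$, we have $\pr_{\mathcal H}[\omega,\xi]=y\wedge x_j$. So (\ref{mult}) gives
$Y(\omega)x_j=0$. The part of this identity that is linear in $x_j$ shows that $Y$ vanishes on
the subspace $\{x_j=0\}$. These subspaces for $j=1,2$ span $\mathcal D_r$, so $Y=0$.

Thus $\I$ preserves $\mathcal D_r$, and hence $\wedge^2W$. By analyticity this holds for every
subspace $W$ of dimension $n-r$. A 2-plane is the intersection of the subspaces $W$ that
contain it, so every $x\wedge y\ne0$ is an eigenvector of $\I$. The Grassmannian of 2-planes is
connected, so the eigenvalue is the same for all of them. Hence $\I$ is scalar. \hfill$\Box$

\section{Rank 1 case: quadratic integrals and invariant tori}
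From now on $r=1$ and $d=n-1$. We consider the \emph{Manakov tensors} \cite{Ma}
\begin{equation}\label{manakov}
\I(E_i\wedge E_j)=\frac{a_i-a_j}{b_i-b_j}\,E_i\wedge E_j,\qquad
a_1<\dots<a_n,\quad b_1<\dots<b_n .
\end{equation}
A special tensor with distinct $A_i$ is the case $b_i=1/A_i$, $a_i=-A_i$. A rigid body with
distinct $J_i$ is the case $b_i=J_i$, $a_i=J_i^2$. By (\ref{Kz}),
\begin{equation}\label{Ksum}
K=\sum_{l=1}^n\frac{a_l}{\Phi'(b_l)}K_{b_l},\qquad Kf_i=k_if_i,\qquad
k_i=\sum_{l=1}^n\frac{a_l}{\Phi'(b_l)}\prod_{j\ne i}(b_l-\lambda_j)>0 .
\end{equation}
Note that $k_i$ does not depend on $\lambda_i$. Define
\begin{equation}\label{F}
F(z)=(Kv,K_zv)=\Phi(z)\sum_{i<j}
\frac{(q_ip_j-q_jp_i)(q_i\dot q_j-q_j\dot q_i)}{(z-b_i)(z-b_j)} .
\end{equation}
This is a polynomial in $z$ of degree at most $d-1$. Its coefficient at $z^{d-1}$ is $2h$, where
$h$ is the energy.

\begin{thm}\label{main}
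Let $\I$ be any Manakov tensor.
\begin{description}
\item{1).} The $n-1$ coefficients of $F(z)$ are first integrals of (\ref{par}). The same holds
for a rigid body with any mass tensor $J=B$, even if it has multiple eigenvalues.
\item{2).} Call a level set of these integrals \emph{regular} if $h>0$ and the polynomial
$R=-4\Phi F$ has simple roots. The regular levels fill an open set of full measure. On them the
integrals are independent, and each connected component is an $(n-1)$-dimensional torus, on
which
\begin{equation}\label{sep}
\dot\lambda_i^2=\frac{R(\lambda_i)}{k_i\prod_{j\ne i}(\lambda_i-\lambda_j)^2},
\qquad i=1,\dots,n-1 .
\end{equation}
\end{description}
\end{thm}

For a special tensor $k_i$ is proportional to $\prod_{j\ne i}\lambda_j$. Then (\ref{sep})
separates in the time $d\tau=dt/\sqrt{\lambda_1\cdots\lambda_d}$ and gives the quadratures of
\cite{FJ}. The foliation itself does not depend on the $a_i$, up to diffeomorphism: the
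substitution $u=K^{1/2}v$ takes $F(z)$ to the classical family $(K_zu,u)$.
\medskip

\noindent{\it Proof of item 1).} Put $S_z=(z-\Lambda)^{-1}$. From (\ref{dLambda}) we get
$dU(z)(v)=2U(z)(S_z\beta,v)$ and
$$
(\nabla_vK_z)v=U(z)\big[(S_z\beta,v)S_zv-(S_zv,v)S_z\beta\big].
$$
Using $(w-z)S_zS_w=S_z-S_w$, we find
$$
(K_wv,(\nabla_vK_z)v)=U(z)U(w)\,\frac{(S_zv,v)(S_w\beta,v)-(S_z\beta,v)(S_wv,v)}{w-z}.
$$
The right side is symmetric in $z$ and $w$. By (\ref{Ksum}) it follows that
$$
(Kv,(\nabla_vK_z)v)=(K_zv,(\nabla_vK)v).
$$
Now $F(z)=(p,K_zK^{-1}p)$, the momentum $p$ is parallel, and $K$ commutes with $K_z$. Therefore
$$
\dot F(z)=(Kv,(\nabla_vK_z)v)-(K_zv,(\nabla_vK)v)=0 .
$$
Mass tensors with multiple eigenvalues follow by continuity.
\medskip

\noindent{\it Proof of item 2).} In the eigenbasis of $\Lambda$,
\begin{equation}\label{Fl}
F(z)=\sum_ik_iv_i^2\prod_{j\ne i}(z-\lambda_j),\qquad F(\lambda_i)=k_iU'(\lambda_i)v_i^2 .
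\end{equation}
So for $h>0$ the roots $c_1\le\dots\le c_{d-1}$ of $F$ are real and interlace the $\lambda_i$.
Hence
$$
\lambda_i\in[\alpha_i,\alpha_i'],\qquad \alpha_i=\max(b_i,c_{i-1}),\quad
\alpha_i'=\min(b_{i+1},c_i),
$$
where $c_0=-\infty$ and $c_d=+\infty$. On a regular level these intervals are nondegenerate and
disjoint, and (\ref{sph}) and (\ref{Fl}) give (\ref{sep}). Conversely, by the same formulas,
any $h>0$ and any increasing $c_j\in(b_j,b_{j+2})\setminus\{b_{j+1}\}$ define a nonempty regular
level. The other levels lie in a proper analytic subset.

To prove independence, use $(q,v_1,\dots,v_d)$ as local coordinates. Consider the differential
of $F(z)$, taken at fixed $z$ and evaluated at $z=\lambda_i$. If $v_i\ne0$, then by (\ref{Fl})
it contains $dv_i$ and no other $dv_j$. If $v_i=0$, it equals
$$
-F'(\lambda_i)\,d\lambda_i=2F'(\lambda_i)\beta_i\,(f_i,dq),
$$
which is nonzero because $\lambda_i$ is a simple root of $\Phi F$. So these $d$ covectors are
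independent.

Define angles $\theta_i$ modulo $2\pi$ by
$$
\lambda_i=\alpha_i\cos^2(\theta_i/2)+\alpha_i'\sin^2(\theta_i/2),\qquad
\dot\lambda_i\sin\theta_i\ge0 .
$$
Each endpoint of $[\alpha_i,\alpha_i']$ is a simple root of exactly one of $\Phi$ and $F$. So, by
(\ref{sph}) and (\ref{Fl}), the functions $q_j$ and $v_i$ are locally analytic in $\theta$, and
at each endpoint exactly one of them vanishes to first order in the corresponding angle. Thus
$\theta$ is a local diffeomorphism from the compact level set to $\T^d$. It is therefore a
finite covering, and every component is a torus. \hfill$\Box$

\paragraph{The flow in the angles.} Write
$R(\lambda)=(\lambda-\alpha_i)(\alpha_i'-\lambda)R_i(\lambda)$, so that $R_i>0$ on
$[\alpha_i,\alpha_i']$. Then (\ref{sep}) becomes
\begin{equation}\label{angles}
\dot\theta_i=\frac{\sqrt{R_i(\lambda_i)}}{\sqrt{k_i}\,\prod_{j\ne i}|\lambda_i-\lambda_j|}>0 .
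\end{equation}
This flow preserves the volume
\begin{equation}\label{vol}
\prod_{i<j}(\lambda_j-\lambda_i)\ \prod_i\frac{d\theta_i}{\sqrt{R_i(\lambda_i)}},
\end{equation}
because the product of its density with $\dot\theta_i$ does not depend on $\theta_i$.

\begin{remark}{\rm
In a potential field $V(q)$ the equation is $\nabla_{\dot q}p=-\grad V$, and the same
computation gives $\dot F(z)=-2(K_z\grad V,v)$. So the integrals acquire a potential term
whenever $K_z\,dV$ is exact. For example, for $V=\frac12(Bq,q)$ the polynomial $F(z)+U(z)$ is
conserved.}
\end{remark}

\section{Motion of a rigid body on the invariant tori}
Now let $\I\omega=J\omega+\omega J$, with $J=B$ and $0<b_1<\dots<b_n$. Then
$K=\Lambda+(Jq,q)$, so
$$
k_i=\tr J-\sum_{j\ne i}\lambda_j .
$$

\begin{thm}\label{nonlin}
Let $n\ge4$, and let $J$ be any mass tensor with simple eigenvalues. Every energy level $h>0$
contains regular tori with two trajectories along which $\theta_3/\theta_2$ has different
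limits as $t\to\infty$. No homeomorphism maps the trajectories on such a torus to those of a
linear flow. In particular, no change of time makes the motion on it quasi-periodic.
\end{thm}

We use Poincar\'e's method of integrating over the closed orbits of a resonant torus (see
\cite{Ko}). The body has no small parameter, so we perturb from degenerate tori. The main work
is to show, for every $J$, that the resulting integrals are not constant.

\paragraph{Degenerate tori.} Take $c_1=c\in(b_1,b_2)$ and $c_j=b_{j+2}-\varepsilon_j$ for
$2\le j\le n-2$. For small $\varepsilon_j>0$ the level is regular, and
$$
\lambda_1\in[b_1,c],\qquad \lambda_2\in[b_2,b_3],\qquad
\lambda_i\in[b_{i+1}-\varepsilon_{i-1},b_{i+1}]\quad(i\ge3).
$$
The field (\ref{angles}) and the volume (\ref{vol}) are analytic in $(c,\varepsilon)$, also at
$\varepsilon=0$. Put $\zeta=b_1+b_2+b_3$ and
\begin{gather*}
\mu_i=\zeta-\lambda_i\quad(i=1,2),\qquad \nu_l=\zeta-b_l\quad(l=4,\dots,n),\\
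(\eta_1,\eta_2,\eta_3,\eta_4)=(\zeta-b_3,\ \zeta-b_2,\ \zeta-c,\ \zeta-b_1),\qquad
P(\mu)=\prod_{j=1}^4(\eta_j-\mu).
\end{gather*}
Then $0<\eta_1<\dots<\eta_4$, $\mu_2\in[\eta_1,\eta_2]$ and $\mu_1\in[\eta_3,\eta_4]$. The
numbers $\nu_l$ are distinct and less than $\eta_1$. They may have either sign.

At $\varepsilon=0$ we have $k_1=\mu_2$, $k_2=\mu_1$ and $k_{l-1}=\mu_1+\mu_2-\nu_l$. In the time
$d\sigma=\sqrt{8h}\,dt/\big((\mu_1-\mu_2)\sqrt{\mu_1\mu_2}\big)$, equations (\ref{angles}) give
\begin{gather}
\Big(\frac{d\mu_i}{d\sigma}\Big)^2=-\mu_iP(\mu_i)\quad(i=1,2),\qquad
\frac{d\theta_{l-1}}{d\sigma}=\sqrt{P(\nu_l)}\;G_{\nu_l}(\mu_1,\mu_2),\label{skew}\\
G_\nu(\mu_1,\mu_2)=
\frac{(\mu_1-\mu_2)\sqrt{\mu_1}\sqrt{\mu_2}}{(\mu_1-\nu)(\mu_2-\nu)\sqrt{Q}},
\qquad Q=\mu_1+\mu_2-\nu .\nonumber
\end{gather}
Let $\mu_i(\sigma)$ be the even periodic solution with $\theta_i(0)=0$, and let $T_i$ be its
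period. Introduce
$$
\Psi(\mu)=\int_0^\mu\frac{d\mu}{\sqrt{\mu P(\mu)}},\qquad
s(y)=\int_y^0\frac{d\mu}{\sqrt{-\mu P(\mu)}}\quad(y\le0),\qquad T_0=2s(-\infty).
$$
The root in $\Psi$ is positive on $(0,\eta_1)$, and $\Psi(y\pm i0)=\pm is(y)$ for $y<0$.
Cauchy's theorem for $d\Psi$ in the upper half-plane gives
$$
T_2=T_1+T_0 .
$$
As $c\to b_2$, $T_1$ tends to infinity and $T_0$ stays bounded. So, arbitrarily close to $b_2$,
there are values of $c$ at which $T_1-NT_0$ changes sign for some positive integer $N$. We call
them \emph{resonant}. For a resonant $c$ put $T=NT_2=(N+1)T_1$ and
$$
M_\nu(x)=\int_0^TG_\nu\big(\mu_1(\sigma+x),\mu_2(\sigma)\big)\,d\sigma .
$$
This function is analytic, even and $T_0$-periodic.

\begin{prop}\label{indep}
For every resonant $c$ sufficiently close to $b_2$, the functions
$1,M_{\nu_4},\dots,M_{\nu_n}$ are linearly independent.
\end{prop}

We prove this at the end of the section. We also need the following KAM theorem, due to Moser
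\cite{Mo1} for $m=1$, to Cheng and Sun \cite{CS} for $m=2$, and to Xia \cite{Xia} in general.

\begin{thm}\label{kam}
Let $\Omega:I\to\R^m$ be real analytic on a compact interval, with
$\det(\Omega',\dots,\Omega^{(m)})\ne0$ on $I$. Consider a real analytic map sufficiently close,
on a fixed complex neighbourhood of $I\times\T^m$, to
$(y,\vartheta)\mapsto(y,\vartheta+\Omega(y))$. Suppose that every $m$-torus close to a torus
$y=\mathrm{const}$ meets its image. Then the map has an invariant $m$-torus in $I\times\T^m$ on
which it is conjugate to a translation.
\end{thm}

\noindent{\it Proof of Theorem} \ref{nonlin}. Fix a resonant value $c_*$ as in Proposition
\ref{indep}, with its integer $N$. Follow the flow (\ref{angles}) from $\theta_2=0$ to
$\theta_2=2\pi N$, and subtract $2\pi(N+1)$ from $\theta_1$. This defines a diffeomorphism
$\mathcal F_{c,\varepsilon}$ of the cylinder $\R\times\T^{n-3}$, with coordinates $\theta_1$ and
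$\vartheta=(\theta_3,\dots,\theta_d)$. It is analytic in all variables and parameters, and it
preserves the volume induced by (\ref{vol}). By (\ref{skew}),
$$
\mathcal F_{c_*,0}(\theta_1,\vartheta)=(\theta_1,\vartheta+\Omega(\theta_1)),\qquad
\Omega_{l-1}=\sqrt{P(\nu_l)}\,M_{\nu_l}(x(\theta_1)),
$$
where $x(\theta_1)$ is an analytic diffeomorphism of $\R$. By Proposition \ref{indep} and
analyticity, the Wronskian $\det(\Omega',\dots,\Omega^{(n-3)})$ is not identically zero. Choose
two compact intervals $I_1,I_2$ on which it does not vanish and whose images under $\Omega_3$
are disjoint.

The signed volume between a graph over $\T^{n-3}$ and its image does not depend on the graph,
and is continuous in $(c,\varepsilon)$. For $\varepsilon=0$ the displacement of $\theta_1$ has
everywhere the sign of $NT_2-(N+1)T_1=NT_0-T_1$, which changes at $c_*$. So for every small
$\varepsilon$ the signed volume vanishes at some $c(\varepsilon)$, with $c(\varepsilon)\to c_*$
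as $\varepsilon\to0$. For these parameters every graph meets its image.

Let all $\varepsilon_j$ be small and positive. Theorem \ref{kam} gives invariant tori of
$\mathcal F_{c(\varepsilon),\varepsilon}$ over $I_1$ and over $I_2$. The mean increments of
$\theta_3$ on them are close to $\Omega_3(I_1)$ and $\Omega_3(I_2)$ respectively, so they differ.
The corresponding trajectories lift to each component of the regular level. This proves the
first assertion.

A homeomorphism of tori lifts to a map at bounded distance from a linear isomorphism. So if the
trajectories were images of those of a linear flow, their lifts to $\R^d$ would stay at bounded
distance from parallel lines. Then $\theta_3/\theta_2$ would have the same limit on all of
them. \hfill$\Box$

\paragraph{Fourier coefficients as contour integrals.} Fix $\nu<\eta_1$. We remove the poles of
$G_\nu$ by adding functions of one variable:
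$$
\tilde G=G_\nu+\frac{\sqrt{\mu_1}}{\mu_1-\nu}-\frac{\sqrt{\mu_2}}{\mu_2-\nu}
=\frac1{\sqrt Q}\bigg(\frac{\sqrt{\mu_1}}{\sqrt Q+\sqrt{\mu_2}}
-\frac{\sqrt{\mu_2}}{\sqrt Q+\sqrt{\mu_1}}\bigg).
$$
With the principal square roots, $\tilde G$ is antisymmetric, and it is holomorphic where none of
$\mu_1,\mu_2,Q$ lies in $(-\infty,0]$. Let $\Gamma$ be the line $\re\mu=\gamma$, oriented upwards,
where $\max(0,\nu)<\gamma<\eta_1$. For real $\kappa$ set
$$
\mathcal K_\nu(\kappa)=\int_\Gamma\int_\Gamma\tilde G(\mu_1,\mu_2)\,
e^{\kappa(\Psi(\mu_1)-\Psi(\mu_2))}\,d\Psi(\mu_1)\,d\Psi(\mu_2).
$$
The integral converges absolutely, since $\Psi$ is bounded, $\Psi'=O(|\mu|^{-5/2})$ and
$\tilde G=O(|\mu_1|^{1/2}+|\mu_2|^{1/2})$.

\begin{lem}\label{four}
Let $c$ be resonant and $\kappa\in(2\pi/T_0)\mathbb Z$. Then
$$
\mathcal K_\nu(\kappa)=C(\kappa)\int_0^{T_0}M_\nu(x)\cos\kappa x\,dx,
$$
where $C(\kappa)$ does not depend on $\nu$, and $C(0)=0$.
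\end{lem}

\noindent{\it Proof.} For $\kappa=0$ the integral vanishes by antisymmetry. Let $\kappa\ne0$.
The periods of $\Psi$ around the slits $[\eta_3,\eta_4]$ and $[\eta_1,\eta_2]$ are $\pm iT_1$ and
$\pm iT_2$, which are multiples of $iT_0$. So $e^{\pm\kappa\Psi}d\Psi$ is single-valued to the
right of $\Gamma$ outside the slits, and $\Gamma$ can be replaced by two loops around them.

On the slit traversed by $\mu_i(\sigma)$, the function $\re\Psi$ is a constant $y_i$. At the ends
of that slit $\im\Psi\in\frac12T_0\mathbb Z$. Since $\mu_i(\sigma)$ is even, the loop integral of
$f e^{\pm\kappa\Psi}d\Psi$ equals
$$
\delta_i\,e^{\pm\kappa y_i}\int_0^{T_i}f(\mu_i(\sigma))\cos\kappa\sigma\,d\sigma ,
$$
where the factor $\delta_i=\pm\sqrt{-1}$ is the same for both signs of the exponent.

By antisymmetry, the terms with both variables on the same slit vanish. The other two add up to
$$
2\delta_1\delta_2\sinh\big(\kappa(y_1-y_2)\big)\int_0^{T_1}\!\!\int_0^{T_2}
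\tilde G(\mu_1(\sigma_1),\mu_2(\sigma_2))\cos\kappa\sigma_1\cos\kappa\sigma_2\,
d\sigma_2\,d\sigma_1 .
$$
Functions of one variable contribute nothing here, so $\tilde G$ can be replaced by $G_\nu$. By
evenness, the product of cosines can be replaced by $\cos\kappa(\sigma_1-\sigma_2)$. Finally
put $\sigma_1=\sigma+x$ and $\sigma_2=\sigma$. The rectangle $0\le x<T_0$, $0\le\sigma<T$ is a
fundamental domain of the period lattice, which gives the formula. \hfill$\Box$

\paragraph{A singularity that cannot cancel.} Write $\mu=u+it$ and $\psi=2\im\Psi$. In the rest
of this section $t$ is a coordinate, not the time.

\begin{lem}\label{max}
On the quadrant $u\le\nu/2$, $t\ge0$, the function $\psi$ attains its maximum $x_\nu$ at a single
point $\nu/2+it_0$, with $t_0>0$. This is the only critical point of the restriction of $\psi$
to the vertical side. At this point $\psi_{tt}<0$ and $\psi_u>0$. Moreover, $x_\nu>T_0$, and
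$x_\nu$ is strictly increasing in $\nu$. As a function of $\eta_3\in(\eta_1,\infty)$, with the
other $\eta_j$ fixed, $x_\nu$ is analytic and $x_\nu/T_0\to1$ as $\eta_3\to\infty$.
\end{lem}

\noindent{\it Proof.} On the vertical side $\psi_t=2|\Psi'|\cos(\chi/2)$, where
$$
\chi=2\arg\Psi'=\sum_{j=1}^4\varphi_j-\varphi_0,\qquad
\varphi_j=\arctan\frac t{\eta_j-\nu/2},\quad \varphi_0=\arg\mu .
$$
We have $-\pi<\chi<3\pi/2$, $\chi(+0)\le0$ and $\chi(\infty)=3\pi/2$. At any solution of
$\chi=\pi$,
$$
2t\chi'=\sum_{j=1}^4\sin2\varphi_j-\sin2\varphi_0
=\sum_{j=1}^4\sin2\varphi_j-\sin\Big(\sum_{j=1}^42\varphi_j\Big)>0,
$$
because $0<2\varphi_j<\pi$. So there is exactly one solution $t_0$, and it is a nondegenerate
maximum. In particular it depends analytically on $\eta_3$. At this point
$\psi_u=2\im\Psi'>0$.

For $t>t_0$ the function $\psi$ decreases to its value $T_0$ at infinity, so $x_\nu>T_0$. On the
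horizontal side $0\le\psi<T_0$. The maximum principle now gives the statement on the maximum,
and the monotonicity in $\nu$.

As $\eta_3\to\infty$, dominated convergence shows that $\sqrt{\eta_3}\,\Psi$ tends, uniformly on
the quadrant, to the same integral with the factor $\eta_3-\mu$ omitted. For this limit
$\chi=\varphi_1+\varphi_2+\varphi_4-\varphi_0<\pi$, since $\nu<\eta_1$ implies
$\varphi_1<\varphi_0$. So the limit of $\sqrt{\eta_3}\,\psi$ increases along the whole vertical
side, and its maximum is at infinity. Hence $x_\nu/T_0\to1$. \hfill$\Box$
\medskip

Let $\mathcal E_\nu\subset[-T_0,T_0]$ be the finite set of numbers $\pm s(y)\pm s(y')$, where
$y,y'\in\{-\infty,0\}$ if $\nu\ge0$, and $y,y'\in\{-\infty,\nu,\nu/2,0\}$ if $\nu<0$.

\begin{lem}\label{jump}
There is a compactly supported distribution $\varrho_\nu$ on $\R$ such that
$\mathcal K_\nu(\kappa)=\int\varrho_\nu(x)e^{i\kappa x}dx$ for all real $\kappa$. It is a
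continuous function outside $\mathcal E_\nu\cup\{\pm x_\nu\}$, and it has a nonzero jump at
$x_\nu$.
\end{lem}

\noindent{\it Proof.} Put $\mu_1=u+it$ and $\mu_2=u-it$, with $u\in\Gamma$ and $t\in\R$, so that
$d\mu_1d\mu_2=2i\,du\,dt$. For fixed $t\ne0$, push the $u$-contour to the left. It wraps around
three horizontal rays, on which $Q\le0$, $\mu_1\le0$ and $\mu_2\le0$ respectively. We treat
their contributions separately.

\emph{The ray $Q\le0$.} Here $u\le\nu/2$ is real, $\mu_1=\mu$ and $\mu_2=\bar\mu$. The jump of
$\tilde G$ across the ray equals that of $G_\nu$, which changes sign. The contribution is the
absolutely convergent integral
\begin{equation}\label{first}
-8i\iint_{u<\nu/2}\frac{t\,e^{i\kappa\psi(\mu)}\,du\,dt}{|\mu-\nu|^2\,|P(\mu)|\,\sqrt{\nu-2u}} .
\end{equation}
It is the Fourier transform of the image of its density under $\psi$. The lower half-plane
gives the reflection of the upper one, so let $t>0$.

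Substitute $u=\nu/2-w^2$. The density becomes smooth up to the vertical side $w=0$, and it
vanishes nowhere for $t>0$. Since $\Psi'\ne0$, Lemma \ref{max} shows that the only critical
point of $\psi(w,t)$ is the nondegenerate maximum $(0,t_0)$. For $x\notin\mathcal E_\nu$, the
level curve $\psi=x$ avoids the points $0,\nu/2,\nu,\infty$ and can meet the horizontal side
only transversally. So the image is continuous outside $\mathcal E_\nu\cup\{\pm x_\nu\}$. By the
Morse lemma in dimension two, it has a nonzero limit as $x\uparrow x_\nu$. It vanishes for
$x>x_\nu$.

\emph{The ray $\mu_1\le0$.} For each $\mu_1$ on a bank of the negative half-axis, $\mu_2$ runs
over the vertical line through $\mu_1$. In the region $\re\mu_2\le\mu_1$, $\im\mu_2\ne0$, the
function $\tilde G$ is holomorphic in $\mu_2$, and
\begin{equation}\label{bound}
|\tilde G|\le\frac1{|Q|^{1/2}}+\frac{|\mu_2|^{1/2}}{|\mu_2-\nu|}
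\bigg(1+\frac{|\mu_1|^{1/2}}{|Q|^{1/2}}\bigg).
\end{equation}
Indeed, $\sqrt Q$ and $\sqrt{\mu_2}$ lie in the same quadrant, and
$(\sqrt Q+\sqrt{\mu_1})(\sqrt Q-\sqrt{\mu_1})=\mu_2-\nu$.

This bound allows us to integrate first in $\mu_2$, and to rotate the two halves of the vertical
line onto the two banks of $(-\infty,\mu_1)$. For $\nu<0$ the rotated path may meet a simple
pole at $\mu_2=\nu$, which it bypasses on its own side. The ray $\mu_2\le0$ is treated in the
same way, with the variables interchanged.

In the coordinates $s_i=\im\Psi(\mu_i)$, these two contributions together take the form
\begin{equation}\label{second}
\iint_{|s_1|,|s_2|<T_0/2}g(s_1,s_2)\,e^{i\kappa(s_1-s_2)}\,ds_1\,ds_2 .
\end{equation}
Here $g$ is, up to sign, the boundary value of $\tilde G$, with $\sqrt Q$ taken from the bank of
the variable that has the larger $|s_i|$. For $\nu\ge0$, (\ref{bound}) shows that $g$ is
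integrable. For $\nu<0$, an integration by parts near the pole replaces it by a logarithm, and
(\ref{bound}) makes the resulting integrals absolutely convergent. So (\ref{second}) is the
Fourier transform of a distribution supported in $[-T_0,T_0]$. It is obtained by integrating
$g$ along the segments $s_1-s_2=x$.

The function $g$ is continuous on the closed square, with the following exceptions:
\begin{itemize}
\item the diagonals, across which it may jump, and their common point, where it is unbounded if
$\nu=0$;
\item for $\nu<0$, the curve $Q=0$, with a singularity $|Q|^{-1/2}$;
\item for $\nu<0$, the lines $|s_i|=s(\nu)$, with at most a simple pole bypassed on a fixed side.
\end{itemize}
All intersection points of these curves with each other and with the sides of the square lie
on segments with $x\in\mathcal E_\nu$.

On the banks, $\mu$ is an even function of $s$ with strictly monotone derivative, because
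$-\mu P(\mu)$ increases with $|\mu|$. So the curve $Q=0$ is tangent to a segment only where
$s_1=-s_2=\pm s(\nu/2)$, and then $x\in\mathcal E_\nu$ too. Hence for $x\notin\mathcal E_\nu$ the
segment crosses these curves transversally and at distinct points, and the integral along it is
continuous in $x$.

Since $x_\nu>T_0$, adding (\ref{first}) and (\ref{second}) proves the lemma. \hfill$\Box$
\medskip

\noindent{\it Proof of Proposition} \ref{indep}. Let $\nu,\nu'\in\{\nu_4,\dots,\nu_n\}$. Let $y$
be one of the expressions in $\mathcal E_{\nu'}\cup\{\pm x_{\nu'}\}$, other than $x_\nu$ itself.
The ratio $(x_\nu-y)/T_0$ is analytic in $\eta_3\in(\eta_1,\infty)$. We claim that it is not
identically an integer.

Suppose that it is, and let $\eta_3\to\infty$. By Lemma \ref{max}, $y/T_0$ tends to an integer.
There are two cases.
\begin{itemize}
\item Let $y\in\mathcal E_{\nu'}$. The limit of $s(\cdot)/T_0$ is a strictly monotone function
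from $[-\infty,0]$ onto $[0,\frac12]$. So $y/T_0$ must be identically $0$ or $\pm1$. Then
$x_\nu\equiv T_0$, contrary to Lemma \ref{max}.
\item Let $y=\pm x_{\nu'}$. Then either $x_\nu\equiv x_{\nu'}$ with $\nu\ne\nu'$, or
$x_\nu+x_{\nu'}\equiv2T_0$. Both contradict Lemma \ref{max}.
\end{itemize}
This proves the claim. The finitely many ratios are analytic at $\eta_3=\eta_2$. So none of them
is an integer when $\eta_3>\eta_2$ is close enough to $\eta_2$, that is, when $c$ is close enough
to $b_2$.

Take such a resonant $c$, and suppose that $\sum_lC_lM_{\nu_l}$ is constant. By Lemma
\ref{four}, $\sum_lC_l\mathcal K_{\nu_l}$ vanishes on $(2\pi/T_0)\mathbb Z$. By Lemma \ref{jump},
this means that the periodic distribution
$$
\sum_{j\in\mathbb Z}\ \sum_{l=4}^nC_l\,\varrho_{\nu_l}(x+jT_0)
$$
is zero. Near $x=x_{\nu_l}$ all of its terms are continuous except $C_l\varrho_{\nu_l}(x)$, and
$\varrho_{\nu_l}$ has a nonzero jump there. Hence $C_l=0$ for every $l$. \hfill$\Box$

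\begin{remark}{\rm
Suppose that $J$ has at least four distinct eigenvalues, possibly multiple. Four eigenvectors
with different eigenvalues span an invariant great sphere $S^3$, and the system on it is that
of a four-dimensional body. So Theorem \ref{nonlin} gives invariant 3-tori with a
non-linearizable flow in this case too.}
\end{remark}

\section*{Conclusion}
For the special inertia tensor, a reducing multiplier, a foliation by tori and a linearizable
flow all occur together. We have shown that they separate outside this class. The multiplier
exists in no new nontrivial case, whatever the rank. The integrals and the tori exist for all
Manakov tensors. Linearizability fails for every rigid body with simple eigenvalues in dimension
$n\ge4$.

Several questions are not settled here. The tori in Theorem \ref{nonlin} lie on a resonant
hypersurface, and we have not proved that the non-linearizable tori have positive measure. We
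have not decided linearizability for bodies with $n\ge4$ and exactly three distinct eigenvalues
of $J$, or for Manakov tensors that are neither special nor those of a rigid body. For $r\ge2$,
Theorem \ref{class} excludes a multiplier but leaves integrability open.

\begin{thebibliography}{99}
\bibitem{Be} S. Benenti, Special symmetric two-tensors, equivalent dynamical systems, cofactor
and bi-cofactor systems, {\it Acta Appl. Math.} {\bf 87} (2005), 33--91.

\bibitem{BBM} A. V. Bolsinov, A. V. Borisov, I. S. Mamaev, Rolling of a ball without spinning on
a plane: the absence of an invariant measure in a system with a complete set of integrals,
{\it Regul. Chaotic Dyn.} {\bf 17} (2012), 571--579.

\bibitem{CS} C.-Q. Cheng, Y.-S. Sun, Existence of invariant tori in three-dimensional
measure-preserving mappings, {\it Celestial Mech. Dynam. Astronom.} {\bf 47} (1990), 275--292.

\bibitem{FGM} F. Fass\`o, L. C. Garc\'ia-Naranjo, J. Montaldi, Integrability and dynamics of the
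$n$-dimensional symmetric Veselova top, {\it J. Nonlinear Sci.} {\bf 29} (2019);
arXiv:1804.09090.

\bibitem{FJ} Yu. N. Fedorov, B. Jovanovi\'c, Nonholonomic LR systems as generalized Chaplygin
systems with an invariant measure and geodesic flows on homogeneous spaces,
arXiv:math-ph/0307016; {\it J. Nonlinear Sci.} {\bf 14} (2004), 341--381.

\bibitem{FJ2} Yu. N. Fedorov, B. Jovanovi\'c, Hamiltonization of the generalized Veselova LR
system, {\it Regul. Chaotic Dyn.} {\bf 14} (2009), 495--505.

\bibitem{FK} Yu. N. Fedorov, V. V. Kozlov, Various aspects of $n$-dimensional rigid body
dynamics, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 168} (1995), 141--171.

\bibitem{GJ} B. Gaji\'c, B. Jovanovi\'c, Nonholonomic connections, time reparametrizations, and
integrability of the rolling ball over a sphere, {\it Nonlinearity} {\bf 32} (2019);
arXiv:1805.10610.

\bibitem{GJ2} B. Gaji\'c, B. Jovanovi\'c, Two integrable cases of a ball rolling over a sphere
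in $\R^n$, {\it Russ. J. Nonlinear Dyn.} {\bf 15} (2019), 457--475.

\bibitem{GM} L. C. Garc\'ia-Naranjo, J. C. Marrero, The geometry of nonholonomic Chaplygin
systems revisited, {\it Nonlinearity} {\bf 33} (2020); arXiv:1812.01422.

\bibitem{Ko} V. V. Kozlov, {\it Symmetries, Topology and Resonances in Hamiltonian Mechanics},
Springer, 1996.

\bibitem{Ma} S. V. Manakov, Note on the integration of Euler's equations of the dynamics of an
$n$-dimensional rigid body, {\it Funct. Anal. Appl.} {\bf 10} (1976), 328--329.

\bibitem{MT} V. S. Matveev, P. J. Topalov, Trajectory equivalence and corresponding integrals,
{\it Regul. Chaotic Dyn.} {\bf 3} (1998), no. 2, 30--45.

\bibitem{Mo1} J. Moser, On invariant curves of area-preserving mappings of an annulus,
{\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

\bibitem{Mo2} J. Moser, Various aspects of integrable Hamiltonian systems, in {\it Dynamical
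Systems}, Progr. Math. {\bf 8}, Birkh\"auser, 1980, 233--289.

\bibitem{VV} A. P. Veselov, L. E. Veselova, Integrable nonholonomic systems on Lie groups,
{\it Math. Notes} {\bf 44} (1988), 810--819.

\bibitem{Xia} Z. Xia, Existence of invariant tori in volume-preserving diffeomorphisms,
{\it Ergodic Theory Dynam. Systems} {\bf 12} (1992), 621--631.
\end{thebibliography}

\end{document}
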